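\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[KPZ formula without moment assumptions]{Dimension result and KPZ formula for multiplicative cascade processes without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff dimension of the image of a Borel set under a continuous multiplicative cascade process in $\R^d$. For diagonal weights the resulting KPZ-type formula holds for every set and needs no moment assumption, positive or negative. For invertible matrix weights, which need not commute, it holds with no moment assumption for all sets of dimension less than one, and for all sets when the process is H\"older continuous.
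\end{abstract}

\maketitle

\section{Introduction}

The Knizhnik--Polyakov--Zamolodchikov (KPZ) formula \cite{KPZ} predicts how a scaling exponent changes when Euclidean geometry is replaced by a random geometry. Duplantier and Sheffield \cite{DS} proved a version of it for Liouville quantum gravity. Versions for Hausdorff dimension are due to Benjamini and Schramm \cite{BS} for the Mandelbrot measures of \cite{KP}, and to Rhodes and Vargas \cite{RV} for log-infinitely divisible chaos.

For cascades the statement is the following. Let $F$ be the distribution function of the dyadic Mandelbrot measure generated by a positive weight $W$ of mean $1/2$. If $\dim_HK=\xi_0$, then almost surely $\dim_HF(K)$ is the solution $s\in[0,1]$ of $2^{-\xi_0}=\E(W^s)$. The proof in \cite{BS} assumes $\E(W^{-t})<\infty$ for all $t\in(0,1)$. Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW} included critical cascades, assuming negative moments of all orders $t<1/2$ and a positive moment of order larger than one. For box dimension the formula fails in general \cite{FT}.

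Jin \cite{Jin12} extended the formula to planar processes whose two coordinates are signed $b$-adic cascades \cite{BJM}. Their real weights $U_1,U_2$ are assumed to satisfy
\begin{itemize}
\item[(A0)] $\E(U_1)=\E(U_2)=b^{-1}$;
\item[(A1)] $\E|U_1|^q\vee\E|U_2|^q<b^{-1}$ for some $q\in(1,2]$;
\item[(A2)] $\E|U_1|^{-t}\vee\E|U_2|^{-t}<\infty$ for some $t>2$.
\end{itemize}
When $\PP(U_1=U_2)<1$, his theorem identifies $\dim_HF(K)$ with the smallest solution of
\begin{equation}\label{jin}
b^{-\xi_0}=\begin{cases}\E|U_1|^s\vee\E|U_2|^s,& s\le1,\\ \E(|U_1||U_2|^{s-1})\vee\E(|U_1|^{s-1}|U_2|),& 1\le s\le2.\end{cases}
\end{equation}
Assumption (A1) controls the oscillations of $F$, and (A2) serves to give $F(1)$ a bounded density.

We show that none of (A0), (A1), (A2) is needed. It is enough that the process exists and is continuous, although outside the range (A1) the equation \eqref{jin} has to be modified. We work in any dimension, and we also treat matrix weights that do not commute. Such weights appear in the multidimensional cascades of \cite{BDGM}, but we know of no earlier KPZ formula for them.

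\subsection*{Coding space}
Fix $b\ge2$, and put $\A=\{0,\dots,b-1\}$ and $\A^*=\bigcup_{n\ge0}\A^n$. For a finite or infinite word $w$, we write $|w|$ for its length, $w|_i$ for its prefix of length $i$, and $\pi(w)=\sum_iw_ib^{-i}$. For $w\in\A^*$ let $I_w=[\pi(w),\pi(w)+b^{-|w|}]$, and let $[w]\subset\A^{\mathbb N}$ be the cylinder of $w$. Two words are \emph{incomparable} if neither is a prefix of the other.

\subsection*{Multiplicative cascade processes}
Let $W$ be a random real $d\times d$ matrix. Consider a random continuous function $F:[0,1]\to\R^d$ with $F(0)=0$. Take copies $W(j)$ of $W$ and $F^{[j]}$ of $F$, $j\in\A$, all independent, and concatenate the paths $W(j)F^{[j]}$, running each in time $1/b$. If the result has the law of $F$, we call $F$ a \emph{cascade process with weight $W$}.

The definition covers the processes of \cite{BS,Jin12}, the critical cascades of \cite{BKNSW}, and Brownian motion in cascade time \cite{BJM}. We say that $F$ is \emph{full} if no proper linear subspace almost surely contains $F([0,1])$. This is no restriction: the smallest such subspace is almost surely invariant under $W$, and we may restrict $W$ to it.

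Throughout, $W_1,W_2,\dots$ are independent copies of $W$, independent of $F$, and $Q_n=W_1\cdots W_n$, with $Q_0$ the identity.

\subsection*{Main result}
Let $\alpha_1(A)\ge\dots\ge\alpha_d(A)$ be the singular values of a matrix $A$. For $0<s\le d$ and $k=\lceil s\rceil$, Falconer's singular value function \cite{Fa} is
\[
\phi^s(A)=\alpha_1(A)\cdots\alpha_{k-1}(A)\,\alpha_k(A)^{s-k+1}.
\]
It is submultiplicative. For $M\ge1$ let $\mathcal B_{n,M}$ be the event that $\|W_i\cdots W_j\|\le M$ for all $1\le i\le j\le n$. Define
\[
P_M(s)=\lim_{n\to\infty}\frac1n\log_b\E\big(\phi^s(Q_n);\mathcal B_{n,M}\big),\qquad P(s)=\sup_{M\ge1}P_M(s).
\]
The limit exists by submultiplicativity, whatever the law of $W$. The function $P$ is nonincreasing, with values in $[-\infty,0]$. For $\xi\in[0,1]$ put
\[
D(\xi)=\inf\{s\in(0,d]:P(s)\le-\xi\}.
\]
Here and in the other formulas for $D$, the infimum of the empty set is $d$.

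\begin{theorem}\label{general}
Let $F$ be a full cascade process with weight $W$, and let $K\subset[0,1]$ be a nonempty Borel set with $\dim_HK=\xi_0$.
\begin{itemize}
\item[(i)] If $\xi_0<1$, then almost surely $\dim_HF(K)\le D(\xi_0)$. If $\xi_0=1$, the same holds almost surely on the event that $F$ is H\"older continuous.
\item[(ii)] If $W$ is almost surely invertible, then almost surely $\dim_HF(K)\ge D(\xi_0)$. If only $\PP(\det W\ne0)>1/b$, then for every $s<D(\xi_0)$ one has $\dim_HF(K)\ge s$ with positive probability.
\end{itemize}
\end{theorem}

Call $W$ \emph{diagonal} if it is block diagonal for a fixed orthogonal decomposition of $\R^d$, and each block is a nonnegative multiple of an orthogonal matrix. This includes real and complex diagonal matrices. Let $r_1,\dots,r_d$ be these multiples, each repeated according to the size of its block. For $k=\lceil s\rceil$, let $\mathcal R_s$ be the finite family of random variables
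\[
r_{i_1}\cdots r_{i_{k-1}}\,r_{i_k}^{s-k+1},\qquad i_1,\dots,i_k\text{ distinct}.
\]
We use the convention $0^0=0$. For diagonal weights all side conditions disappear.

\begin{theorem}\label{diagonal}
Let $F$ be a full cascade process with diagonal weight $W$. Then
\begin{equation}\label{explicit}
D(\xi)=\inf\Big\{s\in(0,d]:\ \max_{R\in\mathcal R_s}\ \min_{0\le t\le1}\E(R^t)\le b^{-\xi}\Big\}.
\end{equation}
For every nonempty Borel set $K\subset[0,1]$ with $\dim_HK=\xi_0$, the essential supremum of $\dim_HF(K)$ is $D(\xi_0)$. If $r_1,\dots,r_d$ are almost surely positive, then almost surely
\[
\dim_HF(K)=D(\xi_0).
\]
\end{theorem}

The essential supremum cannot be avoided in general: if $\PP(W=0)>0$, then $F$ vanishes identically with positive probability.

Under the matrix analogue of (A0) and (A1), the process exists and no truncation is needed in the formula. In the next statement $Q(w)=W(w|_1)\cdots W(w)$ for a family $(W(w))$ of independent copies of $W$, and $x|_n$ is the word formed by the first $n$ $b$-adic digits of $x$.

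\begin{corollary}\label{sub}
Suppose that $\E(W)v=v/b$ for some $v\ne0$. Suppose also that, for some $q\in(1,2]$, one has $\E\|W\|^q<\infty$ and $b^n\E\|Q_n\|^q<1$ for at least one $n$. Then $F_n(t)=\int_0^tb^nQ(x|_n)v\,dx$ almost surely converges uniformly to a H\"older continuous cascade process $F$. If $F$ is full, then
\[
D(\xi)=\inf\{s\in(0,q\wedge d]:\Lambda(s)\le-\xi\},\quad\text{where }\Lambda(s)=\lim_{n\to\infty}\frac1n\log_b\E\,\phi^s(Q_n).
\]
If moreover $W$ is almost surely invertible, then for every nonempty Borel set $K$, almost surely $\dim_HF(K)=D(\dim_HK)$.
\end{corollary}

\begin{example}
Let $d\ge2$ and $W=b^{-1}\mathrm{Id}+\varsigma\Gamma$, where $\Gamma$ has independent standard normal entries and $0<d\varsigma^2<b^{-1}-b^{-2}$. Corollary~\ref{sub} applies with $q=2$ and any $v\neq0$. The process is full, because no proper nonzero subspace is invariant.

For $1\le s\le2$, the average of $|Ae_1|^{2-s}|Ae_1\wedge Ae_2|^{s-1}$ over orthonormal pairs $(e_1,e_2)$ is comparable to $\phi^s(A)$. The law of $W$ is invariant under orthogonal conjugation, so for $A=Q_n$ the expectation of this quantity is multiplicative in $n$. The case $s\le1$ is similar. Hence $\dim_HF(K)$ is almost surely the smallest solution of
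\[
b^{-\xi_0}=\begin{cases}\E|We_1|^s,&s\le1,\\ \E\big(|We_1|^{2-s}|We_1\wedge We_2|^{s-1}\big),&1\le s\le2.\end{cases}
\]
\end{example}

\begin{example}
Let $F_\mu$ be the distribution function of a critical Mandelbrot measure \cite{BKNSW} with weight $U>0$. Then $\E(U)=1/b$, and $\E(U^t)>1/b$ for $t\ne1$. If $B$ is an independent Brownian motion, then $F=(F_\mu,B\circ F_\mu)$ is a full cascade process with weight $\diag(U,\sqrt U)$.

For $\xi_0=1$, equation \eqref{jin} has no solution. On the other hand $\mathcal R_s=\{U^{(s+1)/2},U^{s-1/2}\}$ for $1<s\le2$, so \eqref{explicit} gives $D(1)=3/2$. This is the expected value, since $F([0,1])$ is a piece of the graph of $B$. Thus the minimum over $t$ in \eqref{explicit} cannot be dropped.
\end{example}

\begin{remark}
Take $W=\diag(U_1,U_2)$ and $v=(1,1)$ under (A0) and (A1). The process is full exactly when $\PP(U_1=U_2)<1$, and $b^{\Lambda(s)}$ is the right side of \eqref{jin}. If $U_1=U_2$ we are in dimension one. So the theorem of \cite{Jin12} holds with (A2) replaced by $U_1U_2\ne0$ almost surely. For $d=1$, Theorem~\ref{diagonal} removes the negative moments from the KPZ formulas of \cite{BS,BKNSW}.

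Since $(t,F(t))$ is a cascade process with weight $b^{-1}\oplus W$, the theorems also give the dimension of the graph of $F$ over $K$. For real cascades and $K=[0,1]$ this was computed in \cite{Jin11} under negative moment assumptions.
\end{remark}

\begin{remark}
Two cases are not settled here, both for nondiagonal weights. We do not prove the upper bound when $\xi_0=1$ and $F$ is not H\"older continuous. We do not prove the lower bound when $\PP(\det W\ne0)\le1/b$.
\end{remark}

\begin{remark}
The lower bound follows the energy method of \cite{BS,Jin12}. As in \cite{Jin12}, the randomness comes from an interval lying between the two points considered. Lemma~\ref{mart} is an optimal stopping version of Falconer's net measure argument \cite{Fa}; see \cite{JPS} for randomly perturbed self-affine sets. Lemma~\ref{density} develops the characteristic function method of Liu \cite{Liu}. Related absolute continuity results, under moment conditions, are in \cite{DM,ML}. The upper bound uses Morris's continuity theorem for the pressure \cite{Mo}, which extends a theorem of Feng and Shmerkin. The conjugation argument in Section~\ref{lower} is also taken from \cite{Mo}. The substitute for positive moments is Lemma~\ref{cluster}, combined with reading the weights from the leaves towards the root.
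\end{remark}

We close the introduction with some preliminaries. From now on $F$ is a full cascade process. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection*{Hausdorff content}
Let $\Hc^s_\infty(E)$ be the infimum of $\sum_i(\operatorname{diam}E_i)^s$ over all countable covers $(E_i)$ of $E$. If it vanishes, then $\dim_HE\le s$. Let $\mathbb B$ be the unit ball of $\R^d$. We use the following standard inequalities, for $0<s<s'\le d$:
\begin{equation}\label{phi}
\Hc_\infty^s(A\mathbb B)\le C\phi^s(A),\qquad \phi^{s'}(A)\le\|A\|^{s'-s}\phi^s(A),\qquad\phi^{s'}(A)\le\phi^s(A)^{s'/s}.
\end{equation}
We write $\osc(f,I)$ for the diameter of $f(I)$, and $\osc f=\osc(f,[0,1])$.

\subsection*{Stationary self-similarity}
By Kolmogorov's extension theorem we can construct weights $W(w)$, $w\ne\varnothing$, and processes $F^{[w]}$, with $F^{[\varnothing]}=F$, having the following two properties. First, for each $n$, the $W(w)$ with $1\le|w|\le n$ and the $F^{[w]}$ with $|w|=n$ are independent copies of $W$ and of $F$. Second,
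\begin{equation}\label{ss}
F^{[w]}\big(\pi(v)+b^{-|v|}t\big)-F^{[w]}(\pi(v))=Q(w,wv)F^{[wv]}(t),\qquad t\in[0,1].
\end{equation}
Here $Q(u,w)=W(w|_{|u|+1})\cdots W(w)$ for a prefix $u$ of $w$, and $Q(w)=Q(\varnothing,w)$. Put $Z(w)=F^{[w]}(1)$ and $Z=F(1)$.

Let $\mathcal G_w$ be the $\sigma$-field generated by all the $F^{[wv]}$ and by the $W(wv)$ with $v\ne\varnothing$. For pairwise incomparable words these $\sigma$-fields are independent. They are also jointly independent of the weights at the words that are not strict descendants of any of them.

\begin{lemma}\label{decay}
Almost surely $\max_{|w|=n}\|Q(w)\|\to0$.
\end{lemma}

\begin{proof}
The function $\eta\mapsto\E(1\wedge\osc(\eta\cdot F))$ is continuous on the unit sphere, and positive because $F$ is full. Hence there is $c>0$ with $\PP(\osc(AF)\ge c\|A\|)\ge c$ for every matrix $A$.

Order the words by length and then lexicographically. Let $w$ be the first word with $|w|\ge n$ and $\|Q(w)\|>\varepsilon$, if there is one. Given $w$ and $Q(w)$, the process $F^{[w]}$ has the law of $F$. Therefore
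\[
c\,\PP\Big(\sup_{|w|\ge n}\|Q(w)\|>\varepsilon\Big)\le\PP\Big(\max_{|v|=n}\osc(F,I_v)\ge c\varepsilon\Big).
\]
The right side tends to $0$ by uniform continuity.
\end{proof}

\section{Proof of Theorem \ref{general}}

\subsection{Upper bound estimate}\label{upper}
We first show that rare events on the tree form clusters of slow growth, even though they may be strongly correlated along a branch.

\begin{lemma}\label{cluster}
For every $\theta\in(0,1)$ there is $p>0$ with the following property. Mark each word $w$ according to an event of $\mathcal G_w$ of probability at most $p$. Let $N_n$ be the number of $w\in\A^n$ such that $w|_0,\dots,w|_n$ are all marked. Then $\E(N_n)\le2b^{\theta n}$.
\end{lemma}

\begin{proof}
For $w\in\A^n$ let $k(w)$ be the number of $i\in\{1,\dots,n\}$ such that $w|_i$ has a marked sibling. Start at the root and repeatedly move to a uniformly chosen marked child, as long as there is one. This walk reaches each word $w$ counted by $N_n$ with probability at least $b^{-k(w)}$. So at most $b^{\theta n}$ of these words have $k(w)\le\theta n$.

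For fixed $w$, the siblings of its prefixes are pairwise incomparable, so they are marked independently. Thus $\PP(k(w)>\theta n)\le2^n(bp)^{\theta n}$, which is at most $b^{-n}$ if $p$ is small. Summing over $w$ gives $\E(N_n)\le b^{\theta n}+1$.
\end{proof}

Define two stopping times, with the products taken in reverse order:
\begin{align*}
\sigma&=\inf\{n\ge1:\|W_n\cdots W_1\|\le1/2\},\\
\sigma_L&=\inf\{n\ge0:\osc(W_n\cdots W_1F)\le L\}.
\end{align*}

\begin{lemma}\label{tails}
For every $\xi\in(0,1)$ there are $L$ and $C$ such that, for all $n$,
\[
\PP(\sigma>n)+\PP(\sigma_L>n)\le Cb^{-\xi n}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cluster} with $\theta=1-\xi$. First mark $w$ when $\osc F^{[w]}>L$, with $L$ large. For $w\in\A^n$, the event that $\osc(Q(w|_i,w)F^{[w]})>L$ for all $0\le i\le n$ has probability $\PP(\sigma_L>n)$. By \eqref{ss} it implies that all prefixes of $w$ are marked. Hence $b^n\PP(\sigma_L>n)\le2b^{\theta n}$.

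Next mark $w$ when $\|Q(w,wv)\|>1/2$ for some $v$ with $|v|\ge n_0$. By Lemma~\ref{decay} this has small probability if $n_0$ is large. For $|w|=n+n_0$, the event that $\|Q(w|_i,w)\|>1/2$ for all $i<|w|$ has probability $\PP(\sigma>n+n_0)$. It implies that $w|_0,\dots,w|_n$ are marked. Hence $b^n\PP(\sigma>n+n_0)\le2b^{\theta n}$.
\end{proof}

Iterating $\sigma$ cuts the sequence $W_1,W_2,\dots$ into independent, identically distributed blocks. Let $S_j$ be the total length of the first $j$ blocks. Put $B_j=W_{S_j}\cdots W_1$, so that $\|B_j\|\le2^{-j}$, and let
\[
u_n(s)=\sum_{j\ge0}\E\big(\phi^s(B_j);S_j=n\big).
\]

We need the following published result. Fix $s\in(0,d]$. For a nonzero finite Borel measure $m$ on $\{A:\|A\|\le1\}$ let
\[
\mathbf P(m)=\lim_{j\to\infty}\frac1j\log\int\phi^s(A_j\cdots A_1)\,dm(A_1)\cdots dm(A_j)\in[-\infty,\infty).
\]
Morris proved that $\mathbf P$ is weak-$*$ continuous on probability measures (\cite{Mo}, Theorem 2.2(i) in the arXiv version). Since $\mathbf P(cm)=\mathbf P(m)+\log c$, it is continuous on all nonzero finite measures.

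\begin{proposition}\label{renewal}
Let $0<s<s'\le d$ and $\xi\in[0,1)$, and suppose that $P(s)\le-\xi$. Then there is $\xi'\in(\xi,1)$ such that $\sum_nb^{\xi'n}u_n(s')<\infty$.
\end{proposition}

\begin{proof}
The measure $\nu=\E(b^{\xi\sigma};B_1\in\cdot\,)$ is finite by Lemma~\ref{tails}. For a large integer $T$, define $\nu_T$ in the same way, but keep only the blocks of length at most $T$ whose matrices all have norm at most $T$.

In a concatenation of such blocks, every product of consecutive matrices has norm at most $M=T^{2T}$, because complete blocks are contractions. So
\[
\int\phi^s(A_j\cdots A_1)\,d\nu_T^{\otimes j}\le\sum_{n=j}^{jT}b^{\xi n}\,\E\big(\phi^s(Q_n);\mathcal B_{n,M}\big).
\]
As $P_M(s)\le-\xi$, we get $\mathbf P(\nu_T)\le0$. Since $\nu_T\to\nu$, continuity gives $\mathbf P(\nu)\le0$.

Put $a_j(\xi,s)=\E(b^{\xi S_j}\phi^s(B_j))$, whose exponential growth rate is $\mathbf P(\nu)$. By \eqref{phi}, $a_j(\xi,s')\le2^{-j(s'-s)}a_j(\xi,s)$, so $a_j(\xi,s')<1$ for some $j$. By Lemma~\ref{tails} and dominated convergence, $a_j(\xi',s')<1$ for some $\xi'\in(\xi,1)$. The sequence $(a_i(\xi',s'))_i$ is finite and submultiplicative, hence summable. Its sum is $\sum_nb^{\xi'n}u_n(s')$.
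\end{proof}

Let $s,s',\xi,\xi'$ be as in Proposition~\ref{renewal}. Take $L$ from Lemma~\ref{tails} for an exponent in $(\xi',1)$. Let $\Omega_T$ be the event that $\osc F\le T$ and $\sup_v\|Q(v)\|\le T$. By Lemma~\ref{decay}, $\PP(\Omega_T)\to1$ as $T\to\infty$. We claim that
\begin{equation}\label{content}
\E\big(\Hc^{s'}_\infty(F(I_w));\Omega_T\big)\le Cb^{-\xi'|w|},\qquad w\in\A^*,
\end{equation}
with $C$ independent of $w$.

Let $|w|=n$ and read the weights backwards, in the order $W(w)$, $W(w|_{n-1})$, \dots, $W(w|_1)$. Let $m$ be the value of $\sigma_L$ for these weights and the process $F^{[w]}$. If it is not reached within $n$ steps, we bound the content by $T^{s'}$.

Otherwise, cut the remaining $n-m$ weights into complete blocks, of total length $l$ and product $B$, followed by an incomplete block of length $i\ge0$. The product of the incomplete block is $Q(w|_i)$. By \eqref{ss}, $F(I_w)$ lies in a translate of $L\,Q(w|_i)B\,\mathbb B$. On $\Omega_T$ its content is therefore at most $C\phi^{s'}(B)$.

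By independence, the left side of \eqref{content} is at most
\[
C\,\PP(\sigma_L>n)+C\sum_{m+l+i=n}\PP(\sigma_L=m)\,u_l(s')\,\PP(\sigma>i).
\]
Each of the three sequences in this convolution is summable against $b^{\xi'n}$. This proves \eqref{content}.

Now let $D(\xi_0)<s<s'\le d$, so that $P(s)\le-\xi_0$. (If $D(\xi_0)=d$ there is nothing to prove.)

Suppose that $\xi_0<1$, and take $\xi=\xi_0$. Since $\xi'>\dim_HK$, there are covers of $K$ by intervals $I_w$ with $\sum b^{-\xi'|w|}$ arbitrarily small. By \eqref{content}, $\Hc_\infty^{s'}(F(K))=0$ almost surely on $\Omega_T$. Letting $T\to\infty$ and $s'\downarrow D(\xi_0)$ gives the upper bound.

Suppose that $\xi_0=1$. Then \eqref{content} holds for every $\xi'<1$. If $F$ is H\"older continuous with exponent $h$ and constant at most $T$, then for $\varepsilon>0$,
\[
\Hc_\infty^{s'+\varepsilon}(F([0,1]))\le T^\varepsilon b^{-nh\varepsilon}\sum_{|w|=n}\Hc_\infty^{s'}(F(I_w)).
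\]
Choose $\xi'>1-h\varepsilon$. The expectation of the right side on $\Omega_T$ then tends to $0$ as $n\to\infty$. Taking countably many values of $h,T,\varepsilon,s'$ completes the proof of (i).

\subsection{Lower bound estimate}\label{lower}
Assume that $\PP(\det W\ne0)>1/b$. Let $V$ be the smallest linear subspace such that $Z$ almost surely lies in a fixed translate of $V$.

\begin{lemma}\label{structure}
Almost surely $WV\subset V$. Moreover, either $V=\R^d$, or $V=\mathbf n^\perp$ for a unit vector $\mathbf n$. In the second case $W^{\mathsf T}\mathbf n=\mathbf n/b$ and $\mathbf n\cdot F(t)=c_0t$ for all $t$, almost surely, with a constant $c_0\ne0$.
\end{lemma}

\begin{proof}
For $\eta\in V^\perp$ let $\ell(\eta)$ be the almost sure value of $\eta\cdot Z$. The terms of $Z=\sum_jW(j)Z(j)$ are independent and identically distributed. Hence $(W(0)^{\mathsf T}\eta)\cdot Z(0)=\ell(\eta)/b$ almost surely.

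Conditioning on $W(0)$ shows that almost surely $W^{\mathsf T}\eta\in V^\perp$ and $\ell(W^{\mathsf T}\eta)=\ell(\eta)/b$. By linearity this holds simultaneously for all $\eta\in V^\perp$. Thus $WV\subset V$ and $\eta\cdot Q(w)Z(w)=\ell(\eta)b^{-|w|}$. By continuity $\eta\cdot F(t)=\ell(\eta)t$. As $F$ is full, the linear form $\ell$ is injective on $V^\perp$, and the lemma follows.
\end{proof}

The next lemma replaces the negative moments. It is proved in Section~\ref{proofdensity}.

\begin{lemma}\label{density}
Let $Y=W(0)Z(0)$. There is an event $H$ of probability $p_0>0$, determined by $W(0)$ and $\mathcal G_0$, with the following property. The measure $\PP(Y\in\cdot\,;H)$ has a bounded, compactly supported density with respect to Lebesgue measure on a translate of $V$.
\end{lemma}

Working in a basis of singular vectors of $A|_V$, we deduce that for every matrix $A$, every $z\in\R^d$ and every $r>0$,
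\begin{equation}\label{smallball}
\PP(|AY+z|<r;H)\le C\prod_{i=1}^{\dim V}\Big(1\wedge\frac r{\alpha_i(A|_V)}\Big).
\end{equation}

For a matrix $A$ preserving $V$, let $\widehat A$ be obtained by deleting its off-diagonal block in the decomposition $V\oplus V^\perp$. The map $A\mapsto\widehat A$ is multiplicative and does not increase norms. We have $\widehat Q_n=Q_n$ if $V=\R^d$, and $\widehat Q_n=Q_n|_V\oplus b^{-n}$ otherwise.

Fix $0<s<D(\xi_0)$. Then $P(s)>-\xi_0$, so we can choose $M$ and $\xi\in(0,\xi_0)$ with $P_M(s)>-\xi$. Put $\psi_0=1$ and $\psi_n=\phi^s(\widehat Q_n)\one_{\mathcal B_{n,M}}$. This function of $(W_1,\dots,W_n)$ is submultiplicative under concatenation, and $\psi_n\le M^s$. We also have
\begin{equation}\label{psi}
\E(\psi_n)\ge b^{nP_M(s)}.
\end{equation}
Indeed, let $J_\varepsilon=\varepsilon\,\mathrm{Id}_V\oplus\mathrm{Id}_{V^\perp}$. The sequence $\E(\phi^s(J_\varepsilon Q_nJ_\varepsilon^{-1});\mathcal B_{n,M})$ is submultiplicative with growth rate $P_M(s)$, so its $n$th term is at least $b^{nP_M(s)}$. As $\varepsilon\to0$ we have $J_\varepsilon Q_nJ_\varepsilon^{-1}\to\widehat Q_n$, and bounded convergence gives \eqref{psi}.

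\begin{lemma}\label{mart}
There is a nonnegative martingale $G_n=G_n(W_1,\dots,W_n)$ with $G_0=1$ and $G_n\le b^{\xi n}\psi_n$ for all $n$.
\end{lemma}

\begin{proof}
Put $y_n=b^{\xi n}\psi_n$ and $\mathcal F_n=\sigma(W_1,\dots,W_n)$. We first show that $\E(y_\tau)\ge1$ for every bounded stopping time $\tau$.

Otherwise $\E(y_\tau)=\rho<1$ for some $\tau$ with $1\le\tau\le T$. Iterating $\tau$ gives times $0=\tau_0<\tau_1<\cdots$ with $\E(y_{\tau_j})\le\rho^j$. Each $n$ comes at most $T$ steps after some $\tau_j$, so $y_n\le b^{\xi T}M^s\sum_jy_{\tau_j}$. Then $\E(y_n)$ is bounded, contradicting \eqref{psi}.

For a horizon $N$, define $v_N^N=y_N$ and $v_n^N=y_n\wedge\E(v_{n+1}^N\mid\mathcal F_n)$ for $n<N$. By backward induction, $v_0^N=\min_{\tau\le N}\E(y_\tau)=1$. As $N\to\infty$, the variables $v_n^N$ decrease to limits $v_n$ satisfying
\[
v_0=1,\qquad v_n\le y_n,\qquad v_n\le\E(v_{n+1}\mid\mathcal F_n).
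\]
Set $G_0=1$ and $G_{n+1}=G_nv_{n+1}/\E(v_{n+1}\mid\mathcal F_n)$, with $0/0=0$. By induction $G_n\le v_n$. In particular $G_n=0$ wherever the denominator vanishes, so $(G_n)$ is a martingale.
\end{proof}

Fix $\xi_1\in(\xi,\xi_0)$. Choose $N\ge2$ so large that the numbers
\[
\kappa=b^{1-\xi_1N},\qquad\lambda=b^{\xi N}/p_0
\]
satisfy $\kappa\lambda<1$. Call a nonzero finite measure $\mu_0$ on $\A^{\mathbb N}$ \emph{admissible} if, for every $j\ge0$ and every $w\in\A^{jN}$:
\begin{itemize}
\item[(a)] $\mu_0([w])\le\kappa^j$;
\item[(b)] all descendants of $w$ of length $(j+1)N$ with positive mass end with the same letter.
\end{itemize}

There is an admissible $\mu_0$ with $\pi(\supp\mu_0)\subset K$. Indeed, Frostman's lemma gives a nonzero measure $m$ on $\A^{\mathbb N}$ with $\pi(\supp m)\subset K$ and $m([w])\le b^{-\xi_1|w|}$. Start from the total mass of $m$. Suppose that $\mu_0([w])>0$ has been defined for some $w\in\A^{jN}$. Choose a letter such that the descendants of $w$ of length $(j+1)N$ ending with it carry at least $m([w])/b$. Share $\mu_0([w])$ among them in proportion to $m$. Then (b) holds, $\supp\mu_0\subset\supp m$, and $\mu_0([w])\le b^jm([w])\le\kappa^j$ for $|w|=jN$.

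\begin{proposition}\label{energy}
There is $c>0$ such that, for every admissible $\mu_0$ of total mass $\|\mu_0\|$, one has $\dim_HF(\pi(\supp\mu_0))\ge s$ on an event of probability at least $c\|\mu_0\|$.
\end{proposition}

This gives the second assertion of (ii). For the first, let $w\in\A^{jN}$ have positive mass. The measure $\mu_0^w([v])=\kappa^{-j}\mu_0([wv])$ is admissible. Apply Proposition~\ref{energy} to each pair $(F^{[w]},\mu_0^w)$. The resulting events are independent, so at least one of them occurs with probability at least $1-\exp(-c\kappa^{-j}\|\mu_0\|)$.

By \eqref{ss}, $F(K)$ contains a translate of $Q(w)F^{[w]}(\pi(\supp\mu_0^w))$. If $W$ is almost surely invertible, this set has the same dimension as $F^{[w]}(\pi(\supp\mu_0^w))$. Letting $j\to\infty$ shows that $\dim_HF(K)\ge s$ almost surely. Letting $s\uparrow D(\xi_0)$ completes the proof of (ii).

\subsection{Proof of Proposition \ref{energy}}
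Let $\mathcal T$ be the tree of words of positive mass. Let $v\in\mathcal T$ have length in $\{N,2N,\dots\}$ and last letter $a$. Define $v'$ by changing this letter to $a+1$ if $a<b-1$, and to $a-1$ otherwise.

By (b), the words $v'$ are distinct and lie outside $\mathcal T$. Their parents lie in $\mathcal T$, so they are pairwise incomparable. Let $H(v')$ and $Y(v')$ be the copies of $H$ and $Y$ built from $W(v')$ and $\mathcal G_{v'}$. The events $H(v')$ are independent of each other and of the weights on $\mathcal T$.

For $x\in\supp\mu_0$ write $G_n(x)=G_n(W(x|_1),\dots,W(x|_n))$, and define
\[
\rho_k(x)=G_{kN}(x)\prod_{i=1}^k\frac{\one_{H((x|_{iN})')}}{p_0},\qquad d\mu_k=\rho_k\,d\mu_0.
\]
This is a measure-valued martingale. Almost surely it converges weakly to a measure $\mu$ carried by $\supp\mu_0$.

For distinct $x,y\in\supp\mu_0$, let $j=j(x,y)$ be the largest integer with $x|_{jN}=y|_{jN}$. Put $j(x,x)=\infty$. We prove two estimates for $x\ne y$:
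\begin{align}
\E\big(\rho_k(x)\rho_k(y)\big)&\le C\lambda^{j}&&(k\ge1),\label{two1}\\
\E\big(\rho_k(x)\rho_k(y);\,|F(\pi x)-F(\pi y)|<r\big)&\le C\lambda^{j}r^s&&(k>j,\ r>0).\label{two2}
\end{align}

For \eqref{two1}, let $m<(j+1)N$ be the length of the common prefix of $x|_{kN}$ and $y|_{kN}$. By the martingale property, the left side equals $p_0^{-(j\wedge k)}\E(G_m^2)$. Moreover $\E(G_m^2)\le M^sb^{\xi m}\E(G_m)=M^sb^{\xi m}$. This gives \eqref{two1}.

For \eqref{two2}, put $n=(j+1)N-1$. The words $x|_{n+1}$ and $y|_{n+1}$ differ but end with the same letter, so $x|_n\ne y|_n$. Therefore one of the intervals coded by $(x|_{n+1})'$ and $(y|_{n+1})'$ lies between $\pi x$ and $\pi y$. By symmetry, assume that it is the one coded by $v'=(x|_{n+1})'$. By \eqref{ss},
\[
\pm\big(F(\pi x)-F(\pi y)\big)=Q(x|_n)Y(v')+z.
\]
Here $z$, $Q(x|_n)$ and the factors of $\rho_k(x)\rho_k(y)$ other than $\one_{H(v')}$ are jointly independent of $W(v')$ and $\mathcal G_{v'}$. Condition on them and apply \eqref{smallball}. The conditional probability that $H(v')$ occurs and $|F(\pi x)-F(\pi y)|<r$ is at most
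\begin{equation}\label{cond}
C\prod_{i=1}^d\Big(1\wedge\frac r{\alpha_i(\widehat Q(x|_n))}\Big)\le\frac{Cr^s}{\phi^s(\widehat Q(x|_n))}.
\end{equation}
When $V\ne\R^d$, the product in \eqref{cond} has the extra factor $1\wedge rb^n$, which we must justify. In that case Lemma~\ref{structure} gives $|F(\pi x)-F(\pi y)|\ge|c_0|b^{-n-1}$. So either the event is empty or the extra factor is bounded below.

We now integrate the other factors. If $\phi^s(\widehat Q(x|_n))=0$, then $G_n(x)=0$ and $G_{kN}(x)=0$ almost surely, so we read the ratio below as $0$. The left side of \eqref{two2} is at most
\[
Cr^sp_0^{-j-1}\,\E\bigg(\frac{G_n(x)}{\phi^s(\widehat Q(x|_n))}\,G_n(y)\bigg)\le Cr^sp_0^{-j-1}b^{\xi n},
\]
by Lemma~\ref{mart}. This proves \eqref{two2}.

By (a), $(\mu_0\otimes\mu_0)\{j(x,y)\ge J\}\le\kappa^J\|\mu_0\|$. Hence the diagonal is null for $\mu_0\otimes\mu_0$, and
\[
\iint_{j(x,y)\ge J}\lambda^{j(x,y)}\,d\mu_0(x)\,d\mu_0(y)\le C(\kappa\lambda)^J\|\mu_0\|.
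\]
By \eqref{two1}, the martingale $\|\mu_k\|$ is bounded in $L^2$, with $\E\|\mu\|=\|\mu_0\|$ and $\E\|\mu\|^2\le C\|\mu_0\|$. Thus $\PP(\mu\ne0)\ge\|\mu_0\|/C$.

The sets $\{j(x,y)\ge J\}$ and $\{j(x,y)=J\}$ are both open and closed, and the condition $|F(\pi x)-F(\pi y)|<r$ is open. We can therefore pass to the limit by weak convergence and Fatou's lemma. Estimate \eqref{two1}, with $J\to\infty$, shows that $\mu\otimes\mu$ almost surely does not charge the diagonal. Estimate \eqref{two2}, summed over $j$, then gives
\[
\E\,(\mu\otimes\mu)\{|F(\pi x)-F(\pi y)|<r\}\le Cr^s,\qquad r>0.
\]
So the image of $\mu$ under $F\circ\pi$ almost surely has finite $t$-energy for every $t<s$. On $\{\mu\ne0\}$ this implies $\dim_HF(\pi(\supp\mu_0))\ge s$. \qed

\subsection{Proof of Lemma \ref{density}}\label{proofdensity}
By Lemma~\ref{structure}, $Y$ almost surely lies in a fixed translate of $V$. The case $V=\{0\}$ is trivial, so assume $V\ne\{0\}$.

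Choose $T>1$ such that the set $\mathcal K$ of invertible matrices with $\|A^{-1}\|\le T$ satisfies $p:=\PP(W\in\mathcal K)>1/b$. Write $\PP'$ and $\E'$ for probability and expectation when each $W_n$ is conditioned to lie in $\mathcal K$. Call a word \emph{open} if its weight lies in $\mathcal K$. Let $S$ be the event that there is an infinite open path from the root.

Put $f(x)=(1-p+px)^b$ and $x_0=1-\PP(S)<1$. By Galton--Watson theory, $f(x_0)=x_0$, and $f(x)\le x$ on $[x_0,1]$. Moreover, the iterates under $f$ of any point of $[x_0,1)$ tend to $x_0$ geometrically fast.

Let $|\eta|_V$ be the norm of the orthogonal projection of $\eta$ on $V$. If $A\in\mathcal K$ preserves $V$, then $|A^{\mathsf T}\eta|_V\ge|\eta|_V/T$. Define
\[
\varphi(\eta)=\E(e^{i\eta\cdot Z};S),\qquad g(\eta)=x_0+|\varphi(\eta)|\in[x_0,1].
\]
The function $g$ depends only on the projection of $\eta$ on $V$.

\emph{Step 1: a recursion.} Let $S^{(j)}$ be the event that there is an infinite open path from the root through the letter $j$. These events are independent and their union is $S$. Hence $\varphi(\eta)=(z_1+z_2)^b-z_1^b$, where
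\[
z_1=\E(e^{i\eta\cdot Y};\text{not }S^{(0)}),\qquad z_2=\E(e^{i\eta\cdot Y};S^{(0)})=p\,\E'\varphi(W^{\mathsf T}\eta).
\]
Since $|z_1|\le1-p+px_0$, the binomial theorem gives $|\varphi(\eta)|\le(1-p+px_0+|z_2|)^b-x_0$. That is,
\begin{equation}\label{rec}
g(\eta)\le f\big(\E'g(W^{\mathsf T}\eta)\big)\le\E'g(W^{\mathsf T}\eta).
\end{equation}

\emph{Step 2: $g$ is bounded away from $1$ at infinity.} Suppose that $\eta\cdot Z$ is almost surely constant on $S$. Then it is constant on $S^{(0)}$. The summand $W(1)Z(1)$ is independent of this event and of the other summands of $Z$. So $\eta\cdot W(1)Z(1)$ is almost surely constant, hence so is $\eta\cdot Z$, and $\eta\perp V$.

The law of $Z$ given $S$ is therefore nondegenerate in every direction of $V$. Consequently there is $\delta>0$ with $g(\eta)<1$ for $0<|\eta|_V\le\delta$. By compactness, $g\le\rho<1$ on the annulus $\delta/T\le|\eta|_V\le\delta$.

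Given the set of open words, on $S$, the weights along the leftmost infinite open path have law $\PP'$. By Lemma~\ref{decay}, $Q_n\to0$ $\PP'$-almost surely. Let $|\eta|_V>\delta$. Under $\PP'$, the sequence $Q_n^{\mathsf T}\eta$ cannot jump over the annulus, so it enters it almost surely. By \eqref{rec}, $g(Q_n^{\mathsf T}\eta)$ is a bounded submartingale. Optional stopping gives $g(\eta)\le\rho$.

\emph{Step 3: decay.} By induction from the first inequality in \eqref{rec}, $g(\eta)\le f^{\circ n}(\rho)$ whenever $|\eta|_V\ge\delta T^n$. Hence, for some $\varepsilon>0$,
\[
|\varphi(\eta)|\le C(1+|\eta|_V)^{-\varepsilon}.
\]
Choose $n$ with $\varepsilon b^n>d$. Let $H_0$ be the event that all words $0v$ with $|v|\le n$ are open, and that an infinite open path starts from each $0v$ with $|v|=n$. Then $\PP(H_0)>0$.

We have $Y=\sum_{|v|=n}Q(0v)Z(0v)$. Conditioning on the weights up to generation $n+1$ gives
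\[
|\E(e^{i\eta\cdot Y};H_0)|\le C(1+|\eta|_V)^{-\varepsilon b^n},
\]
which is integrable on $V$. By Fourier inversion, $\PP(Y\in\cdot\,;H_0)$ has a bounded density. Take $H=H_0\cap\{|Y|\le L\}$ with $L$ large. \qed

\section{Proof of Theorem \ref{diagonal}}

For a nonnegative random variable $R$, let $R(n)$ denote a product of $n$ independent copies of $R$. The function $t\mapsto\E(R^t)$ is lower semicontinuous on $[0,1]$, so it attains its minimum. We use the following form of Cram\'er's theorem.

\begin{lemma}\label{cramer}
If $\min_{0\le t\le1}\E(R^t)>a>0$, then $a^{-n}\E(R(n)\wedge1)$ tends to infinity exponentially fast.
\end{lemma}

\begin{proof}
The functions $m_T(t)=\E(R^t;1/T\le R\le T)$ are continuous and increase to $\E(R^t)$ as $T\to\infty$. By compactness, $\min_{[0,1]}m_T>a$ for some $T$. Let $t$ be a minimizer, and tilt the law of $R$ by $R^t\one_{\{1/T\le R\le T\}}/m_T(t)$. Then
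\[
\E(R(n)\wedge1)\ge m_T(t)^n\,\widetilde\E\big(R(n)^{1-t}\wedge R(n)^{-t}\big).
\]
The tilted mean of $\log R$ is nonnegative if $t<1$ and nonpositive if $t>0$. By the law of large numbers, the last expectation is at least $e^{-o(n)}$.
\end{proof}

\subsection{The formula and the lower bound}
Write $r_i(n)$ and $R(n)$ for the products along $W_1,\dots,W_n$, and $R(w)$ for the product along the path to $w$. The singular values of $Q_n$ are the $r_i(n)$, so $\phi^s(Q_n)=\max_{R\in\mathcal R_s}R(n)$. We claim that for $\xi\in[0,1]$,
\begin{equation}\label{equiv}
P(s)\le-\xi\iff\max_{R\in\mathcal R_s}\min_{0\le t\le1}\E(R^t)\le b^{-\xi}.
\end{equation}
On $\mathcal B_{n,M}$ we have $R(n)\le M^sR(n)^t$ for all $t\in[0,1]$. This gives the implication from right to left.

Conversely, suppose that $\min_t\E(R^t)>b^{-\xi}$ for some $R\in\mathcal R_s$. By Lemma~\ref{cramer}, $\E(R(N)\wedge1)>2^db^{-\xi N}$ for some $N$. So there are $J\subset\{1,\dots,d\}$ and $T\ge1$ such that the event
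\[
\mathcal C=\big\{\{i:r_i(N)>1\}=J,\ \|W_1\|,\dots,\|W_N\|\le T\big\}
\]
satisfies $\E(R(N)\wedge1;\mathcal C)>b^{-\xi N}$.

In particular $b^N\PP(\mathcal C)>1$. The words whose successive blocks of $N$ weights all satisfy $\mathcal C$ thus form a supercritical Galton--Watson tree. By Lemma~\ref{decay}, $J$ must be empty. So a concatenation of $j$ such blocks satisfies $\mathcal B_{jN,M}$ with $M=T^{2N}$, and
\[
P_M(s)\ge N^{-1}\log_b\E(R(N);\mathcal C)>-\xi.
\]
This proves \eqref{equiv}, and hence \eqref{explicit}.

Let $0<s<D(\xi_0)$, and choose $R\in\mathcal R_s$ with $\min_t\E(R^t)>b^{-\xi_0}$. Project $F$ on the sum of the blocks that occur in $R$. We obtain a full cascade process whose diagonal weight is invertible exactly when $R>0$. Taking $t=0$ shows that this has probability greater than $1/b$.

By \eqref{equiv}, the pressure of the projected process at $s$ exceeds $-\xi_0$. Projections do not increase dimension. So Theorem~\ref{general}(ii) shows that the essential supremum of $\dim_HF(K)$ is at least $s$, hence at least $D(\xi_0)$. If all $r_i$ are almost surely positive, Theorem~\ref{general}(ii) applies directly to $F$.

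\subsection{The upper bound for sets of dimension one}
By Theorem~\ref{general}(i), it remains to show that almost surely $\dim_HF([0,1])\le D(1)$. Let $D(1)<s<s'\le d$.

Let $X_i(w)$ be the oscillation of the component of $F^{[w]}$ in the block corresponding to $r_i$. For $R=r_{i_1}\cdots r_{i_{k-1}}r_{i_k}^{s-k+1}\in\mathcal R_s$, put
\[
\Xi(w)=X_{i_1}(w)\cdots X_{i_{k-1}}(w)X_{i_k}(w)^{s-k+1},\qquad\Phi_R(w)=R(w)\Xi(w).
\]
Thus $\Phi_R(w)$ is the corresponding product of oscillations of the components of $F$ over $I_w$. It is nonincreasing along every branch, and $\max_{|w|=n}\Phi_R(w)\to0$.

The set $F(I_w)$ lies in a box whose sides are twice these oscillations. By \eqref{phi},
\[
\Hc^{s'}_\infty(F(I_w))\le C\sum_{R\in\mathcal R_s}\Phi_R(w)^{s'/s}.
\]
It therefore suffices to find, for each $R$, an exponent $0<p<s'/s$ such that almost surely
\begin{equation}\label{goal}
\sup_n\sum_{|w|=n}\Phi_R(w)^p<\infty.
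\end{equation}

Fix $R$ and write $\Phi=\Phi_R$. By \eqref{equiv} there is a least $\beta\in[0,1]$ with $b\,\E(R^\beta)\le1$. If $\beta=0$, the Galton--Watson tree $\{w:R(w)>0\}$ dies out, and \eqref{goal} is trivial. Otherwise choose $p$ and $\gamma$ with
\[
\beta<p<s'/s,\qquad p/2<\gamma<\beta.
\]

\emph{Step 1: a tail bound.} We show that $\PP(\Xi(\varnothing)>x)\le Cx^{-\gamma}$. By Lemma~\ref{cramer} applied to $R^\gamma$, the quantity $b^N\E(R(N)^\gamma\wedge1)$ grows exponentially in $N$. Hence there are $N$ and $\rho\in(0,1)$ with
\[
m:=b^N\PP(R(N)\ge\rho)>\rho^{-\gamma},
\]
since otherwise that quantity would be at most $1+N\log b$.

The embedded Galton--Watson process has bounded offspring and mean $m>1$. So there is $c>0$ such that, for each $j$, with probability at least $c$ there are at least $cm^j$ words $w$ of length $jN$ with $R(w)\ge\rho^j$. Since $\Xi(\varnothing)\ge R(w)\Xi(w)$,
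\[
\PP(\Xi(\varnothing)>x_1)\ge c\Big(1-\exp\big(-cm^j\,\PP(\Xi(\varnothing)>x_1\rho^{-j})\big)\Big).
\]
Choose $x_1$ so that the left side is at most $c/2$. Then $\PP(\Xi(\varnothing)>x_1\rho^{-j})\le Cm^{-j}\le C\rho^{\gamma j}$ for all $j$, which is the required bound.

\emph{Step 2: discarding the largest child.} Let $R_{vi}$ be the copy of $R$ attached to $W(vi)$, and put
\[
\Delta(v)=\sum_{0\le i<j<b}\big(R_{vi}\Xi(vi)\wedge R_{vj}\Xi(vj)\big)^p.
\]
The variables $R_{vi}\Xi(vi)$, $i\in\A$, are independent, and each is at most $\Xi(v)$. So each minimum has tail $O(x^{-2\gamma})$. As $2\gamma>p$, we get $\E\Delta(v)<\infty$.

The largest of the $\Phi(vi)$ is at most $\Phi(v)$. Therefore $\sum_i\Phi(vi)^p\le\Phi(v)^p+R(v)^p\Delta(v)$. Iterating, we obtain for every $n$
\begin{equation}\label{series}
\sum_{|w|=n}\Phi(w)^p\le\Phi(\varnothing)^p+\sum_{v\in\A^*}R(v)^p\Delta(v).
\end{equation}

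\emph{Step 3: the series converges.} Call $u$ a \emph{record} if $R(u)>R(u')$ for every proper prefix $u'$ of $u$. The root is a record, and every record has $R(u)\ge1$. By Lemma~\ref{decay} there are almost surely finitely many records.

Group the words $v$ according to their longest prefix $u$ that is a record. Along the path from $u$ to $v$, the product $R$ stays at most $R(u)$. So the series in \eqref{series} is at most $\sum_{u\text{ record}}R(u)^p\,\Pi(u)$, where for each fixed $u$ the variable $\Pi(u)$ has mean
\[
\E\Delta(\varnothing)\sum_{n\ge0}b^n\,\E\big(R(n)^p;\,R(i)\le1\text{ for all }i\le n\big).
\]
Reversing the order of the factors turns the condition into $R(n)\le R(i)$ for all $i\le n$. Decomposing at the successive weak descending ladder times, we see that the last sum equals $\sum_{j\ge0}a^j$, where
\[
a=\E\big(b^\tau R(\tau)^p;\tau<\infty\big),\qquad\tau=\inf\{n\ge1:R(n)\le1\}.
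\]
We have $\PP(R>0)>1/b\ge\E(R^\beta)$, so $\PP(0<R<1)>0$. Since $p>\beta$, and since $b^nR(n)^\beta$ is a nonnegative supermartingale,
\[
a<\E\big(b^\tau R(\tau)^\beta;\tau<\infty\big)\le1.
\]
Thus all the $\Pi(u)$ are almost surely finite. This proves \eqref{goal}, and with it Theorem~\ref{diagonal}. \qed

\section{Proof of Corollary \ref{sub}}

By submultiplicativity, $b^n\E\|Q_n\|^q\le C\rho^n$ for some $\rho<1$. At the points $kb^{-n}$, the function $F_{n+1}-F_n$ is a partial sum of the vectors
\[
Q(w)\Big(\sum_{j\in\A}W(wj)v-v\Big),\qquad w\in\A^n.
\]
Given the first $n$ generations, these vectors are independent and centered. On $I_w$, the function $F_{n+1}-F_n$ varies by at most $\|Q(w)\|(|v|+\sum_j|W(wj)v|)$. The inequalities of Doob and of von Bahr and Esseen give
\[
\E\sup_t|F_{n+1}(t)-F_n(t)|^q\le Cb^n\E\|Q_n\|^q\le C\rho^n.
\]
So $F_n$ converges uniformly, almost surely and in $L^q$, and the limit is a cascade process. By \eqref{ss}, $\E\sum_{|w|=n}\osc(F,I_w)^q\le C\rho^n$. Hence $F$ is almost surely H\"older continuous.

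Assume that $F$ is full, and let $D_\Lambda(\xi)$ be the infimum in the statement. Since $P\le\Lambda$, we have $D\le D_\Lambda$. Also $D_\Lambda\le q\wedge d$, because $\Lambda(q)<-1$ when $q\le d$.

For the converse, let $D(\xi)<s'\le q\wedge d$, and let $\xi_1\in[0,1)$ satisfy $\xi_1\le\xi$. Proposition~\ref{renewal} gives $u_l(s')\le Cb^{-\xi_1l}$. Cut $W_1,\dots,W_n$ into complete blocks and an incomplete block of length $i$, as in Section~\ref{upper}. The product $A$ of the incomplete block has norm greater than $1/2$, so $\phi^{s'}(A)\le2^q\|A\|^q$. Therefore
\[
\E\,\phi^{s'}(Q_n)\le\sum_{i=0}^n2^q\,\E\|Q_i\|^q\,u_{n-i}(s')\le C(n+1)b^{-\xi_1n}.
\]
It follows that $\Lambda(s')\le-\xi$, and so $D_\Lambda=D$. The last assertion follows from Theorem~\ref{general}. \qed

\end{document}
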